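# A short proof of the invariance principle for multifractional Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the invariance principle of Cohen and Marty, whose limit is a Gaussian process with a time-varying Hurst index in $(1/2,1)$. The assumptions are unchanged. The covariance of the partial sums is written exactly as the integral of a step function, and dominated convergence is applied once. The same argument covers discontinuous Hurst functions and gives tightness.

**Résumé.** Nous donnons une preuve courte du principe d'invariance de Cohen et Marty, dont la limite est un processus gaussien d'indice de Hurst variable dans $(1/2,1)$. Les hypothèses sont inchangées. La covariance des sommes partielles s'écrit exactement comme l'intégrale d'une fonction en escalier, à laquelle on applique une seule fois la convergence dominée. Le même argument couvre des fonctions de Hurst discontinues et fournit la tension.

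*AMS subject classifications.* 60F17; 60G15

*Keywords:* Invariance principle; Long-range dependence; Multifractional process; Dominated convergence

## 1. Introduction

Fractional Brownian motion [6] is the reference model for phenomena with long memory. Its standard version $W_H$ of index $H$ is the centered Gaussian process with covariance $\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$. It owes its role to the following classical result [4, 12].

**Theorem 1 (Stationary case).** *Suppose that a centered stationary Gaussian sequence satisfies $\mathbb E[X_0X_n]\sim cn^{2H-2}$, where $c>0$ and $1/2<H<1$. Then $N^{-H}\sum_{n=1}^{\lfloor Nt\rfloor}X_n$ converges in finite-dimensional distributions to $\sqrt{c/(H(2H-1))}\,W_H(t)$.*

In multifractional models, which go back to [1, 10], a function $h$ of time takes the place of the index $H$. Cohen and Marty [3] extended Theorem 1 to this setting, and their main result is Theorem 2 below. It was applied to waves in random media in [9], and non-Gaussian limits were obtained in [7, 8, 9]. A related principle for time-varying linear processes is proved in [11].

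Our purpose is to simplify the proof of Theorem 2. The only earlier proof that we know under its original assumptions is the one in [3]. It fixes a tolerance $\eta$ and cuts the double sum of covariances at a distance $M_\eta$ from the diagonal. The far terms are enclosed between two singular Riemann sums, whose convergence is a separate lemma. The near terms are counted and shown to be negligible. One then takes upper and lower limits in $N$, and finally lets $\eta\to0$.

We show that the sum need not be cut. After rescaling, all the covariances, including the diagonal ones, lie under one integrable function. Dominated convergence therefore applies to the exact covariance. This removes the Riemann sum lemma, the two-sided approximation, the count of near terms and the second limit.

The ingredients have precedents. Passing from sums to integrals of step functions is common in the theory of long memory (see, e.g., [5]). Cohen and Marty use this device, with dominated convergence and the rounding inequality that we also use, to prove their Lemma 2. There it is applied to an explicit power kernel with a strip around the diagonal removed. In continuous time, Marty and Sølna [9, Section 5] bound covariances near the diagonal by a power of the distance. They do so to check a hypothesis of their theorem on wave propagation, and they refer to [3] for the invariance principle. Our contribution is the observation that one such bound, for the step function built from the true covariances, gives the whole theorem.

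Section 2 recalls a standard fact on Gaussian processes. Section 3 contains the theorem and its complete proof. Two by-products are given in Section 4, and constant Hurst functions are treated as an example in Section 5.

*Notation*

- $\lfloor x\rfloor$ and $\lceil x\rceil$ are the integers obtained by rounding $x$ down and up.
- For integers $j$ and $k$, we set $d_{j,k}=\max(1,|j-k|)$.

## 2. A preliminary on Gaussian processes

Let $Z_N$ be centered Gaussian processes on a common index set, whose covariances converge pointwise to a finite function $\Gamma$. Then $\Gamma$ is symmetric and nonnegative definite, so it is the covariance of a centered Gaussian process $Z$. The finite-dimensional distributions of $Z_N$ converge to those of $Z$, because their characteristic functions

$$\exp\Big(-\frac12\sum_{p,q}u_pu_q\,\mathbb E[Z_N(t_p)Z_N(t_q)]\Big)$$

converge. Thus only covariances have to be studied.

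## 3. The main result

The setting is that of [3]. Fix $1/2<a\le b<1$, a continuous function $h:[0,\infty)\to[a,b]$ and a centered Gaussian field $\{X_n(H),\ n\in\mathbb N,\ H\in(1/2,1)\}$. Write $h_n^N=h(n/N)$ and

$$S_h^N(t)=\sum_{n=1}^{\lfloor Nt\rfloor}N^{-h_n^N}X_n(h_n^N),\qquad t\ge0.$$

Two conditions are imposed on the field.

- **Assumption (i).** For each $M>0$, the covariances $\mathbb E[X_j(H_1)X_k(H_2)]$ with $|j-k|\le M$ and $H_1,H_2\in[a,b]$ are uniformly bounded.
- **Assumption (ii).** For some continuous $R:[a,b]^2\to(0,\infty)$, we have
$$(j-k)^{2-H_1-H_2}\,\mathbb E[X_j(H_1)X_k(H_2)]\longrightarrow R(H_1,H_2)\quad\text{as } j-k\to\infty,$$
uniformly in $(H_1,H_2)\in[a,b]^2$.

Let $\mathcal R(\theta,\sigma;H_1,H_2)$ be equal to $R(H_1,H_2)$ if $\theta\ge\sigma$, and to $R(H_2,H_1)$ otherwise. For $\theta\ne\sigma$, define the symmetric kernel

$$\mathcal R^*(\theta,\sigma)=\mathcal R(\theta,\sigma;h(\theta),h(\sigma))\,|\theta-\sigma|^{h(\theta)+h(\sigma)-2}.$$

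**Theorem 2 (Cohen and Marty).** *Suppose that* (i) *and* (ii) *hold. Then $\mathcal R^*$ is integrable on bounded subsets of $[0,\infty)^2$, and as $N\to\infty$ the process $S_h^N$ converges in finite-dimensional distributions to a centered Gaussian process $\widetilde S_h$ such that*

$$\mathbb E[\widetilde S_h(t)\widetilde S_h(s)]=\int_0^t\mathrm d\theta\int_0^s\mathrm d\sigma\,\mathcal R^*(\theta,\sigma),\qquad t,s\ge0. \tag{1}$$

**Proof.** Set

$$\rho_{j,k}(H_1,H_2)=d_{j,k}^{\,2-H_1-H_2}\,\mathbb E[X_j(H_1)X_k(H_2)]=\rho_{k,j}(H_2,H_1).$$

There is a constant $C$ such that $|\rho_{j,k}|\le C$ on $[a,b]^2$ for all $j,k$. Indeed, (ii) gives the bound $1+\max R$ when $|j-k|$ is large enough, and (i) covers the remaining values of $|j-k|$.

For $\theta,\sigma>0$, let $j=\lceil N\theta\rceil$ and $k=\lceil N\sigma\rceil$, and define

$$K_N(\theta,\sigma)=N^{2-h_j^N-h_k^N}\,\mathbb E[X_j(h_j^N)X_k(h_k^N)]
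=\rho_{j,k}(h_j^N,h_k^N)\Big(\frac{d_{j,k}}N\Big)^{h_j^N+h_k^N-2}. \tag{2}$$

Each pair $(j,k)$ corresponds to a square of area $N^{-2}$ on which $K_N$ is constant. Hence

$$\mathbb E[S_h^N(t)S_h^N(s)]=\int_0^{\lfloor Nt\rfloor/N}\mathrm d\theta\int_0^{\lfloor Ns\rfloor/N}\mathrm d\sigma\,K_N(\theta,\sigma). \tag{3}$$

Fix $\theta>\sigma$ and let $N\to\infty$. Then $j-k\to\infty$, $d_{j,k}/N\to\theta-\sigma$ and $(h_j^N,h_k^N)\to(h(\theta),h(\sigma))$. By (ii), $\rho_{j,k}$ tends uniformly to the continuous function $R$, so (2) gives

$$K_N(\theta,\sigma)\longrightarrow\mathcal R^*(\theta,\sigma). \tag{4}$$

Both sides are symmetric, so (4) holds for all $\theta\ne\sigma$.

Next, $N|\theta-\sigma|\le|j-k|+1\le2d_{j,k}$, and the exponent $h_j^N+h_k^N-2$ lies in $[2a-2,0)\subset(-1,0)$. Therefore, for all $N$ and all $\theta\ne\sigma$,

$$|K_N(\theta,\sigma)|\le C\Big(\frac{|\theta-\sigma|}2\Big)^{h_j^N+h_k^N-2}\le2C\big(1+|\theta-\sigma|^{2a-2}\big). \tag{5}$$

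The last function is integrable on $(0,t)\times(0,s)$ because $2a-2>-1$. The indicator of the domain of integration in (3) tends to $1$ at every point of this rectangle. By dominated convergence, $\mathcal R^*$ is integrable there and (3) tends to the right-hand side of (1). By Section 2, the theorem follows. $\square$

## 4. Two consequences of the proof

We keep Assumptions (i) and (ii). The continuity of $h$ was used only in (4), which is needed only almost everywhere. Nor did the proof require the two factors in (3) to involve the same function. Let $\mathcal H$ be the set of functions $[0,\infty)\to[a,b]$ that are continuous at Lebesgue almost every point. It contains, for instance, the piecewise constant functions with values in $[a,b]$.

**Proposition 1.** *The field $\{S_h^N(t)\}_{t\ge0,\,h\in\mathcal H}$ converges in finite-dimensional distributions to a centered Gaussian field with covariance*

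$$\mathbb E[\widetilde S_h(t)\widetilde S_g(s)]=\int_0^t\mathrm d\theta\int_0^s\mathrm d\sigma\,\mathcal R(\theta,\sigma;h(\theta),g(\sigma))\,|\theta-\sigma|^{h(\theta)+g(\sigma)-2}. \tag{6}$$

**Proof.** Replace $h_k^N$ by $g(k/N)$ in (2). The integral in (3) then equals $\mathbb E[S_h^N(t)S_g^N(s)]$, and (5) still holds. The new kernel tends to the integrand of (6) whenever $\theta\ne\sigma$, $h$ is continuous at $\theta$ and $g$ is continuous at $\sigma$. For $\theta>\sigma$ this is shown as in (4), and for $\theta<\sigma$ one first writes $\rho_{j,k}(H_1,H_2)=\rho_{k,j}(H_2,H_1)$. These conditions hold for almost every $(\theta,\sigma)$, so dominated convergence and Section 2 apply. $\square$

The bound (5) also gives tightness. We use Kolmogorov's criterion [2, Theorem 12.3] in the following form. A sequence of continuous processes $Z_N$ with $Z_N(0)=0$ is tight in $C[0,T]$ if

$$\mathbb E[(Z_N(t)-Z_N(s))^2]\le c|t-s|^\alpha\qquad\text{for all } s,t\in[0,T],$$

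where $c$ and $\alpha>1$ do not depend on $N$. Let $\overline S_h^N$ be the linear interpolation of $S_h^N$ between the points $n/N$.

**Proposition 2.** *For every $h\in\mathcal H$ and $T>0$, the process $\overline S_h^N$ converges in distribution in $C[0,T]$ to a continuous version of $\widetilde S_h$.*

**Proof.** On $((j-1)/N,j/N)$, the slope of $\overline S_h^N$ is $N^{1-h_j^N}X_j(h_j^N)$. This centered Gaussian process therefore has covariance $\int_0^t\int_0^sK_N$, which converges to (1) as before. Moreover, for $0\le s\le t\le T$, (5) gives

$$\mathbb E\big[(\overline S_h^N(t)-\overline S_h^N(s))^2\big]=\int_s^t\!\!\int_s^tK_N\le2C\Big(T^{2-2a}+\frac1{a(2a-1)}\Big)(t-s)^{2a}.$$

Since $2a>1$, the sequence is tight. Its finite-dimensional limits identify the limit law. $\square$

## 5. Example: constant Hurst functions

Take $h\equiv H_1$ and $g\equiv H_2$ in Proposition 1, with $H_1,H_2\in[a,b]$, and put $\kappa=H_1+H_2$. Since

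$$\int_0^t\mathrm d\theta\int_0^s\mathrm d\sigma\,1_{\theta>\sigma}\,|\theta-\sigma|^{\kappa-2}=\frac{t^\kappa-\max(t-s,0)^\kappa}{\kappa(\kappa-1)},$$

the covariance (6) equals

$$\frac{R(H_1,H_2)\,t^\kappa+R(H_2,H_1)\,s^\kappa-\mathcal R(t,s;H_1,H_2)\,|t-s|^\kappa}{\kappa(\kappa-1)}.$$

We recover the joint convergence in $(t,H)$ which is proved separately in [3, Theorem 3]. If $a=b=H$ and $X_n(\cdot)\equiv X_n$ is the stationary sequence of Theorem 1, then (i) and (ii) hold with $R=c$, and this formula gives Theorem 1.
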